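\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{assumption}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\eqd}{\stackrel{\mathcal{D}}{=}}
\newcommand{\dbl}{d_{\mathrm{BL}}}
\newcommand{\BL}{\mathrm{BL}}

\title{A short proof of the PageRank limit theorem\\ under degree-degree correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Olvera-Cravioto proved that, in a directed configuration model or an inhomogeneous random digraph, the generalized PageRank of a uniformly chosen vertex converges in the Kantorovich-Rubinstein metric to a random sum built from a branching distributional fixed-point equation. Only first moments are assumed, and the in-degree and out-degree may be arbitrarily dependent. We give a short, self-contained proof of this theorem in full, without coupling the graph to a tree. For the configuration model, we start the PageRank iteration from independent samples of the limit and show that each step preserves their law asymptotically. An elementary lemma, valid for all directed graphs, then upgrades the mode of convergence and reduces the inhomogeneous model to the configuration model.
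\end{abstract}

\section{Introduction}

PageRank \cite{BP} scores the vertices of a directed graph through a linear system in which every vertex shares a damped portion of its score among its outbound neighbors. On scale-free networks these scores tend to have the same tail index as the in-degrees. The usual explanation has two parts: one identifies the limiting law of a typical score through a distributional fixed-point equation, and then one studies the tail of that law. The tail analysis was carried out on trees in \cite{VL,JO}. The limit was identified for the directed configuration model (DCM) in \cite{CLO} and for inhomogeneous random digraphs (IRD) in \cite{LO}, in both cases for asymptotically independent in-degrees and out-degrees.

Olvera-Cravioto \cite[Theorem~3.2]{O19} removed the independence assumption. She showed that in both models, under first moment conditions, the rank of a uniformly chosen vertex converges in the Kantorovich-Rubinstein metric to $\mathcal{Q}_0+\sum_{j=1}^{\mathcal{N}_0}X_j$, where the $\{X_j\}$ are i.i.d.~with the law of the attracting endogenous solution to
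\begin{equation}\label{eq:SFPE}
X \eqd \mathcal{C}\mathcal{Q}+\sum_{j=1}^{\mathcal{N}}\mathcal{C}X_j .
\end{equation}
The theorem and the equation are hers. The purpose of this paper is to give a simpler proof.

The proof in \cite{O19} truncates the rank at a finite depth and couples a breadth-first exploration of the graph with a branching process whose law depends on the size of the graph. It then compares this process with the limiting one, and bounds the rank on the event where the coupling fails. Each model needs its own exploration, the one for the IRD being imported from \cite{LO}. The later work \cite{FLO} treats a wide class of recursions that includes PageRank. It relies on the strong couplings of \cite{O21}, which in the directed case are themselves built on those of \cite{O19,LO}. The approach of \cite{GHL} deduces convergence in distribution from local weak convergence. To reach the theorem that way, one must still establish a marked local limit for each model and prove that no mass is lost in the limit. Related Kantorovich-Rubinstein limits for the undamped random walk on a DCM with bounded out-degrees are given in \cite{BCS,CCPQ}.

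Our proof has three steps.
\begin{enumerate}
\item On any sequence of directed graphs, the ranks are uniformly integrable as soon as the in-degrees and personalization values are (Lemma~\ref{L.UI}). So only weak convergence needs to be proved, and the outbound edges of $o(n)$ of the $n$ vertices may be changed at will.
\item In the DCM, we place i.i.d.~copies of $X$ on the inbound half-edges and run the PageRank iteration from there. By \eqref{eq:SFPE}, each step keeps these values asymptotically i.i.d.~with the same law (Lemma~\ref{L.Invariance}). The iteration converges to PageRank geometrically fast, and this identifies the limit.
\item After changing the outbound edges of $o(n)$ vertices, an IRD is exactly a DCM with random degrees (Lemma~\ref{L.Poisson}). By the first step, it needs no separate analysis.
\end{enumerate}
There is no exploration process, no intermediate branching process and no coupling time. The only property of the random pairing that we use is that a fixed number of half-edges are matched almost independently. Apart from elementary probability, we quote two textbook facts about metrics on distributions.

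Several ingredients are borrowed. The geometric convergence of the iteration is used in the same way in \cite{CLO,GHL,O19}. Following the law of values carried by edges is the idea of density evolution \cite{RU}, and Lemma~\ref{L.Invariance} is a propagation of chaos statement in the sense of \cite{Sz}. The perturbation bound in Lemma~\ref{L.UI}(b) goes back to \cite{NZJ,BGS}. The absorption of a term with factor $c<1$, which proves Lemma~\ref{L.UI}(a), has a precursor in the treatment of the failed coupling in \cite[Theorem~6.6]{O19}. The Poisson multigraph in the third step is the directed version \cite{Mo} of the model of \cite{NR}, and it is known that such rank-1 multigraphs are configuration models given their degrees (see \cite[Theorem~7.5]{Ja} for the undirected case). We prove everything that we use from this list.

Section~\ref{S.Models} defines the two graph models. Section~\ref{S.PageRank} introduces generalized PageRank and its limit, and states the theorem. The proofs are in Section~\ref{S.Proofs}.

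\section{Directed random graph models}\label{S.Models}

All graphs have vertex set $V_n=\{1,\dots,n\}$ and may have loops and multiple edges. We write $A_{ij}$ for the number of edges from $i$ to $j$, and $D_i^-=\sum_j A_{ji}$ and $D_i^+=\sum_j A_{ij}$ for the in-degree and out-degree of $i$. Each vertex also carries two real numbers $Q_i$ and $\zeta_i$, which enter the definition of PageRank. All vertex attributes may be random and may depend on $n$.

\subsection{Directed configuration model}

The input is an extended degree sequence ${\bf D}_i=(D_i^-,D_i^+,Q_i,\zeta_i)\in\mathbb{N}^2\times\mathbb{R}^2$, $i\in V_n$, with $L_n:=\sum_i D_i^-=\sum_i D_i^+$. Here $\mathbb{N}=\{0,1,2,\dots\}$.

\begin{defn}
Let vertex $i$ own a set $I(i)$ of $D_i^-$ inbound half-edges, as well as $D_i^+$ outbound half-edges. Choose a uniformly random bijection $\pi$ from the inbound to the outbound half-edges, and let $v(e)$ be the owner of $\pi(e)$. The DCM has one edge from $v(e)$ to $i$ for each $i\in V_n$ and each $e\in I(i)$.
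\end{defn}

For this model, $\mathscr{F}_n$ is the sigma algebra generated by the $\{{\bf D}_i\}$, and $F_n$ is their empirical distribution.

\subsection{Inhomogeneous random digraphs}

The input is now a type sequence ${\bf W}_i=(W_i^-,W_i^+,Q_i,\zeta_i)\in\mathbb{R}_+^2\times\mathbb{R}^2$, $i\in V_n$, such that $n^{-1}\sum_i(W_i^-+W_i^+)\xrightarrow{P}\theta\in(0,\infty)$. For this model, $\mathscr{F}_n$ is generated by the $\{{\bf W}_i\}$, and $F_n$ is their empirical distribution. Put
$$r_{ij}=\frac{W_i^+W_j^-}{\theta n},\qquad i,j\in V_n.$$

\begin{defn}
The IRD has no loops and, given $\mathscr{F}_n$, the $\{A_{ij}:i\neq j\}$ are independent Bernoulli variables with means $p_{ij}=1\wedge r_{ij}(1+\varphi_n({\bf W}_i,{\bf W}_j))$. The function $\varphi_n>-1$ may depend on the whole type sequence.
\end{defn}

\section{Generalized PageRank}\label{S.PageRank}

Fix a damping factor $c\in(0,1)$, and suppose throughout that the weights satisfy $|\zeta_i|\le c$. Neither the weights nor the personalization values $Q_i$ need be positive. The scale-free generalized PageRank ${\bf R}=(R_1,\dots,R_n)$ is defined by\footnote{Two normalizations of the weights appear in \cite{O19}: this one, and $C_j=c\zeta_j/(D_j^+\vee1)$ with $|\zeta_j|\le1$. The second becomes the first when $c\zeta_j$ is renamed $\zeta_j$. The formulas for the limit in \cite{O19} are written for the first.}
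$$R_i=Q_i+\sum_{j=1}^n R_jC_jA_{ji},\qquad C_j=\frac{\zeta_j}{D_j^+\vee1}.$$
In terms of row vectors, ${\bf R}={\bf Q}+{\bf R}{\bf M}$ with $M_{ji}=C_jA_{ji}$. The absolute values in each row of ${\bf M}$ add up to at most $c$. Hence the solution exists and is unique, and
\begin{equation}\label{eq:Contraction}
\|{\bf y}{\bf M}\|_1\le c\|{\bf y}\|_1\quad\text{for all }{\bf y}\in\mathbb{R}^n,\qquad \|{\bf R}\|_1\le\frac{\|{\bf Q}\|_1}{1-c}.
\end{equation}

\subsection{The limiting distribution}

Let $(\mathcal{N},\mathcal{Q},\mathcal{C})\in\mathbb{N}\times\mathbb{R}^2$ be a random vector such that
\begin{equation}\label{eq:Moments}
\rho:=E[\mathcal{N}|\mathcal{C}|]<1\qquad\text{and}\qquad E[|\mathcal{C}\mathcal{Q}|]<\infty .
\end{equation}
In \eqref{eq:SFPE}, the $\{X_j\}$ are i.i.d.~copies of $X$, independent of this vector. To construct a solution, grow a Galton-Watson tree in which each node ${\bf i}$ has its own independent copy $(\mathcal{N}_{\bf i},\mathcal{Q}_{\bf i},\mathcal{C}_{\bf i})$ of the vector and has $\mathcal{N}_{\bf i}$ children. Let $\Pi_{\bf i}$ be the product of the $\mathcal{C}$'s on the path from the root to ${\bf i}$, both ends included, and set
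$$X=\sum_{\bf i}\Pi_{\bf i}\mathcal{Q}_{\bf i}.$$
The absolute values of the terms in generation $k$ have expected sum $\rho^kE[|\mathcal{C}\mathcal{Q}|]$, so $E[|X|]<\infty$. Splitting the sum at the root gives \eqref{eq:SFPE}.

This is the \emph{attracting endogenous solution}, and we denote its law by $\mu$. It is endogenous because it is a function of the marked tree. It is attracting because, on laws with finite mean, the right-hand side of \eqref{eq:SFPE} contracts the Kantorovich-Rubinstein distance $d_1$ by the factor $\rho$. Recall that $d_1(G,G')$ is the infimum of $E[\|Y-Y'\|_1]$ over all couplings of $Y\sim G$ and $Y'\sim G'$.

The hypotheses and the conclusion below are those of \cite[Assumption~3.1 and Theorem~3.2]{O19}.

\begin{assumption}\label{A.Main}
There is a distribution $F$ with $d_1(F_n,F)\xrightarrow{P}0$ as $n\to\infty$. Moreover:
\begin{itemize}
\item[A.] For the DCM, a vector $(\mathscr{D}^-,\mathscr{D}^+,Q,\zeta)$ with distribution $F$ satisfies $E[\mathscr{D}^-]=E[\mathscr{D}^+]<\infty$, $E[|Q|]<\infty$ and $|\zeta|\le c$ a.s.
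\item[B.] For the IRD, a vector $(W^-,W^+,Q,\zeta)$ with distribution $F$ satisfies $E[W^-+W^++|Q|]<\infty$ and $|\zeta|\le c$ a.s., and
$$\mathcal{E}_n:=\frac1n\sum_{i=1}^n\sum_{j\ne i}|p_{ij}-(r_{ij}\wedge1)|\xrightarrow{P}0.$$
\end{itemize}
\end{assumption}

In case B, let $Z^-$ and $Z^+$ be, given $(W^-,W^+,Q,\zeta)$, independent Poisson variables with means $E[W^+]W^-/\theta$ and $E[W^-]W^+/\theta$, respectively.

\begin{theo}[Olvera-Cravioto]\label{T.Main}
Consider either (i) a DCM satisfying Assumption~\ref{A.Main}(A), or (ii) an IRD satisfying Assumption~\ref{A.Main}(B). Let $\xi$ be an independent, uniformly chosen vertex, and let $H_n$ be the conditional law of $R_\xi$ given $\mathscr{F}_n$. Then
$$d_1(H_n,H)\xrightarrow{P}0,\qquad n\to\infty,$$
where $H$ is the law of the integrable random variable
$$\mathcal{R}^*=\mathcal{Q}_0+\sum_{j=1}^{\mathcal{N}_0}X_j.$$
Here the $\{X_j\}$ are independent of $(\mathcal{N}_0,\mathcal{Q}_0)$ and i.i.d.~with the law $\mu$ of the attracting endogenous solution to \eqref{eq:SFPE}. In case (i), for every bounded measurable $h$,
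\begin{equation}\label{eq:DCMlaw}
(\mathcal{N}_0,\mathcal{Q}_0)\eqd(\mathscr{D}^-,Q),\qquad
E[h(\mathcal{N},\mathcal{Q},\mathcal{C})]=E\left[\frac{\mathscr{D}^+}{E[\mathscr{D}^+]}\,h\Big(\mathscr{D}^-,Q,\frac{\zeta}{\mathscr{D}^+\vee1}\Big)\right],
\end{equation}
and in case (ii),
\begin{equation}\label{eq:IRDlaw}
(\mathcal{N}_0,\mathcal{Q}_0)\eqd(Z^-,Q),\qquad
E[h(\mathcal{N},\mathcal{Q},\mathcal{C})]=E\left[\frac{W^+}{E[W^+]}\,h\Big(Z^-,Q,\frac{\zeta}{Z^++1}\Big)\right].
\end{equation}
\end{theo}

\begin{remark}\label{R.Degenerate}
The variables $\mathcal{N}$ and $\mathcal{Q}$ may have infinite mean, and the proof uses none of their moments beyond \eqref{eq:Moments}. If the limiting mean degree $E[\mathcal{N}_0]$ is zero, then $\mathcal{R}^*=\mathcal{Q}_0$ and the vector $(\mathcal{N},\mathcal{Q},\mathcal{C})$ plays no role.
\end{remark}

\section{Proofs}\label{S.Proofs}

After some preliminaries, we devote one subsection to each of the three steps described in the introduction. We write $\Rightarrow$ for weak convergence, and use the following two facts about distributions on $\mathbb{R}^m$.

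\begin{itemize}
\item[(F1)] \cite[Definition~6.8 and Theorem~6.9]{Vi} If $Y_n\sim G_n$ and $Y\sim G$ are integrable, the following are equivalent:
\begin{itemize}
\item $d_1(G_n,G)\to0$;
\item $Y_n\Rightarrow Y$ and $\{\|Y_n\|_1\}$ is uniformly integrable;
\item $Y_n\Rightarrow Y$ and $E[\|Y_n\|_1]\to E[\|Y\|_1]$;
\item $E[\phi(Y_n)]\to E[\phi(Y)]$ for all continuous $\phi$ of at most linear growth.
\end{itemize}
\item[(F2)] \cite[Theorem~11.3.3]{Du} Let $\BL_m$ be the set of functions $g:\mathbb{R}^m\to[-1,1]$ that are $1$-Lipschitz for $\|\cdot\|_1$. Then $\dbl(G,G')=\sup_{g\in\BL_m}|\int g\,dG-\int g\,dG'|$ metrizes weak convergence.
\end{itemize}

The distance $d_1(H_n,H)$ is a function of the vertex attributes. Also, a sequence converges in probability if and only if each of its subsequences has a further subsequence that converges a.s. It therefore suffices to prove the theorem for deterministic attributes, with ordinary limits in the hypotheses and $n$ ranging over any infinite set of integers. \emph{We assume this from now on.} By (F1), each coordinate of ${\bf D}_\xi$, or of ${\bf W}_\xi$, is then uniformly integrable. In particular,
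\begin{equation}\label{eq:Max}
\max_i D_i^+=o(n)\ \text{ in the DCM},\qquad \max_i W_i^-=o(n)\ \text{ in the IRD}.
\end{equation}

We first check that the limit is well defined, and that it is the same object in the two models.

\begin{lemma}\label{L.Limit}
Suppose $E[\mathcal{N}_0]>0$. The laws in \eqref{eq:IRDlaw} are those given by \eqref{eq:DCMlaw} for $(\mathscr{D}^-,\mathscr{D}^+)=(Z^-,Z^+)$. In both models \eqref{eq:Moments} holds and $E[|\mathcal{R}^*|]<\infty$.
\end{lemma}

\begin{proof}
A Poisson variable $Z$ with mean $\lambda$ satisfies $E[Zf(Z)]=\lambda E[f(Z+1)]$. Applying this to $Z^+$, conditionally on $(W^-,W^+,Q,\zeta,Z^-)$, gives
$$E\Big[Z^+h\Big(Z^-,Q,\frac{\zeta}{Z^+\vee1}\Big)\Big]=\frac{E[W^-]}{\theta}\,E\Big[W^+h\Big(Z^-,Q,\frac{\zeta}{Z^++1}\Big)\Big].$$
Dividing by $E[Z^+]=E[Z^-]=E[W^-]E[W^+]/\theta$ proves the first claim. Next, \eqref{eq:DCMlaw} gives $\rho\le cE[\mathscr{D}^-]/E[\mathscr{D}^+]=c$ and $E[|\mathcal{C}\mathcal{Q}|]\le cE[|Q|]/E[\mathscr{D}^+]<\infty$. Finally, $E[|\mathcal{R}^*|]\le E[|\mathcal{Q}_0|]+E[\mathcal{N}_0]E[|X|]<\infty$.
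\end{proof}

\subsection{Uniform integrability and stability}

The next lemma assumes nothing about how the graphs are generated. Call a sequence of random sets $S_n\subseteq V_n$ \emph{small} if $E[|S_n|]=o(n)$. The vertex $\xi$ is always independent of the graphs and the sets.

\begin{lemma}\label{L.UI}
Consider any sequence of random directed graphs on $V_n$ for which $\{Q_\xi\}$ and $\{D_\xi^-\}$ are uniformly integrable.
\begin{itemize}
\item[(a)] The sequence $\{R_\xi\}$ is uniformly integrable.
\item[(b)] Let ${\bf R}'$ be the PageRank of a second graph with the same $\{Q_i,\zeta_i\}$. If the set of indexes of the rows in which the two adjacency matrices differ is small, then $E[|R_\xi-R'_\xi|]\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
For random vectors ${\bf y}\in\mathbb{R}^n$ with $\sup_nE[|y_\xi|]<\infty$, uniform integrability of $\{y_\xi\}$ is equivalent to
$$E\Big[\sum_{i\in S_n}|y_i|\Big]=o(n)\qquad\text{for every small sequence }\{S_n\}.$$
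Indeed, necessity follows from $P(\xi\in S_n)\to0$. For sufficiency, take $S_n=\{i:|y_i|>K_n\}$ for an arbitrary sequence $K_n\to\infty$; these sets are small by Markov's inequality.

(a) Let $a$ be the supremum, over all small sequences, of $\limsup_n n^{-1}E[\sum_{i\in S_n}|R_i|]$. By \eqref{eq:Contraction}, $\sup_nE[|R_\xi|]<\infty$, so $a<\infty$. Given a small sequence $\{S_n\}$, let $T_n$ be the set of vertices having an edge into $S_n$. Since $|T_n|\le\sum_{i\in S_n}D_i^-$, the sequence $\{T_n\}$ is also small. The PageRank equation gives
$$\sum_{i\in S_n}|R_i|\le\sum_{i\in S_n}|Q_i|+\sum_{j\in T_n}|R_j|\sum_{i\in S_n}|M_{ji}|\le\sum_{i\in S_n}|Q_i|+c\sum_{j\in T_n}|R_j|.$$
Hence $a\le ca$, and so $a=0$.

(b) Let $S_n$ index the rows that differ, and let ${\bf M}'$ be the matrix of the second graph. The rows of ${\bf M}'-{\bf M}$ vanish outside $S_n$ and have $\ell_1$ norm at most $2c$. From ${\bf R}'-{\bf R}=({\bf R}'-{\bf R}){\bf M}'+{\bf R}({\bf M}'-{\bf M})$ and \eqref{eq:Contraction} we get
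$$\|{\bf R}'-{\bf R}\|_1\le\frac{2c}{1-c}\sum_{j\in S_n}|R_j|.$$
By (a), the right-hand side has expectation $o(n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T.Main} for the configuration model}

Suppose for now that $E[\mathscr{D}^+]>0$. Give the inbound half-edges i.i.d.~values $X_e^{(0)}\sim\mu$, independent of $\pi$ and $\xi$, and define for $k\ge0$
\begin{equation}\label{eq:Iteration}
R_i^{(k)}=Q_i+\sum_{e\in I(i)}X_e^{(k)},\qquad X_e^{(k+1)}=C_{v(e)}R_{v(e)}^{(k)}.
\end{equation}
Then ${\bf R}^{(k+1)}={\bf Q}+{\bf R}^{(k)}{\bf M}$, so ${\bf R}-{\bf R}^{(k)}=({\bf R}-{\bf R}^{(0)}){\bf M}^k$. Since $E[\|{\bf R}^{(0)}\|_1]\le\|{\bf Q}\|_1+L_nE[|X|]=O(n)$, it follows from \eqref{eq:Contraction} that
\begin{equation}\label{eq:Geometric}
E\big[|R_\xi-R_\xi^{(k)}|\big]\le Kc^k
\end{equation}
for a constant $K$ that depends on neither $n$ nor $k$.

We will show that the values $X_e^{(k)}$ remain asymptotically i.i.d.~with law $\mu$. For the induction to close, we prove this conditionally on finitely many other pairs. Define
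$$\Delta_n(k,m,s)=\sup\left|E\big[g(X_{e_1}^{(k)},\dots,X_{e_m}^{(k)})\,\big|\,B\big]-\int g\,d\mu^{\otimes m}\right|.$$
The supremum is over all $g\in\BL_m$, all distinct inbound half-edges $e_1,\dots,e_m$, and all events $B$ of positive probability that prescribe the value of $\pi$ at $s$ inbound half-edges other than $e_1,\dots,e_m$. We set $\Delta_n=0$ if $m=0$ or if no such choice exists.

\begin{lemma}\label{L.Invariance}
For all fixed $k,m,s\in\mathbb{N}$ we have $\Delta_n(k,m,s)\to0$ as $n\to\infty$. Consequently, $E[\Delta_n(k,N_n,s)]\to0$ for every tight sequence of $\mathbb{N}$-valued random variables $\{N_n\}$.
\end{lemma}

\begin{proof}
For each $k$, the second claim follows from the first because $\Delta_n\le2$. We use induction on $k$, starting from $\Delta_n(0,m,s)=0$. Suppose both claims hold for $k$, and fix $m\ge1$ and $s$.

We begin with the idealized version of one step. Let $f_1,\dots,f_m$ be independent, uniformly chosen outbound half-edges, with owners $J_1,\dots,J_m$. Let the $X_{l,u}\sim\mu$ be i.i.d.~and independent of these choices, and put
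$$Y_l=C_{J_l}\Big(Q_{J_l}+\sum_{u=1}^{D^-_{J_l}}X_{l,u}\Big),\qquad N_n=\sum_{l=1}^mD^-_{J_l}.$$
Since $P(J_l=j)=D_j^+/L_n$, for every bounded continuous $h$ we have
$$E[h(D^-_{J_l},Q_{J_l},C_{J_l})]=\frac{n}{L_n}E\Big[D_\xi^+\,h\Big(D_\xi^-,Q_\xi,\frac{\zeta_\xi}{D_\xi^+\vee1}\Big)\Big]\longrightarrow E[h(\mathcal{N},\mathcal{Q},\mathcal{C})],$$
by (F1) and \eqref{eq:DCMlaw}. Thus $\{N_n\}$ is tight. Moreover, the $Y_l$ are i.i.d., and their law $\mu_n$ satisfies $\mu_n\Rightarrow\mu$ by the continuous mapping theorem and the fixed-point equation \eqref{eq:SFPE}.

Now take $g$, $e_1,\dots,e_m$ and $B$ as in the supremum, and write $\Gamma=g(X_{e_1}^{(k+1)},\dots,X_{e_m}^{(k+1)})$. At most $m+2s$ vertices own one of $e_1,\dots,e_m$ or one of the $2s$ half-edges named in $B$. Call an $m$-tuple of outbound half-edges \emph{good} if its owners are distinct and avoid these vertices. By the union bound and \eqref{eq:Max}, the probability that $(f_1,\dots,f_m)$ is not good is at most
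$$\varepsilon_n:=2m(m+s)\max_jD_j^+/L_n\longrightarrow0.$$
For a good tuple ${\bf b}$, let $B_{\bf b}=B\cap\{(\pi(e_1),\dots,\pi(e_m))={\bf b}\}$. Given $B$, the partners of $e_1,\dots,e_m$ are sampled without replacement from the unused outbound half-edges, so $P(B_{\bf b}\,|\,B)\ge L_n^{-m}$. These lower bounds add up to at least $1-\varepsilon_n$, and $|\Gamma|\le1$. Therefore
\begin{equation}\label{eq:Good}
\Big|E[\Gamma\,|\,B]-L_n^{-m}\sum_{{\bf b}\text{ good}}E[\Gamma\,|\,B_{\bf b}]\Big|\le\varepsilon_n.
\end{equation}

Fix a good ${\bf b}$, with owners $j_1,\dots,j_m$. On $B_{\bf b}$, the recursion \eqref{eq:Iteration} reads
$$X_{e_l}^{(k+1)}=C_{j_l}\Big(Q_{j_l}+\sum_{e\in I(j_l)}X_e^{(k)}\Big),\qquad 1\le l\le m.$$
The $N=\sum_lD^-_{j_l}$ half-edges in these sums are distinct, and none is among the $s+m$ whose partners $B_{\bf b}$ prescribes. Since $|C_j|\le1$, the variable $\Gamma$ is a function in $\BL_N$ of their values at step $k$. Replacing those values by i.i.d.~samples from $\mu$, we obtain
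$$\Big|E[\Gamma\,|\,B_{\bf b}]-E[g(Y_1,\dots,Y_m)\,|\,(f_1,\dots,f_m)={\bf b}]\Big|\le\Delta_n(k,N,s+m).$$
Insert this in \eqref{eq:Good}, and add back the tuples that are not good at a further cost of $\varepsilon_n$. Taking the supremum gives
$$\Delta_n(k+1,m,s)\le2\varepsilon_n+E[\Delta_n(k,N_n,s+m)]+\dbl(\mu_n^{\otimes m},\mu^{\otimes m}).$$
The middle term tends to zero by the induction hypothesis, and the last by (F2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Main}(i)]
By (F1) and Lemma~\ref{L.UI}(a), it suffices to show that $R_\xi\Rightarrow\mathcal{R}^*$. If $E[\mathscr{D}^+]=0$, then $P(R_\xi\ne Q_\xi)\le L_n/n\to0$, and the claim follows from Remark~\ref{R.Degenerate}.

Otherwise, let $g\in\BL_1$. Conditioning on $\xi$ and using \eqref{eq:Geometric} and Lemma~\ref{L.Invariance}, we find that for every $k$,
$$\big|E[g(R_\xi)]-E[g(R_\xi^{(0)})]\big|\le Kc^k+E[\Delta_n(k,D_\xi^-,0)]=Kc^k+o(1).$$
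On the other hand, $R_\xi^{(0)}$ is $Q_\xi$ plus a sum of $D_\xi^-$ independent samples from $\mu$. As $(D_\xi^-,Q_\xi)\Rightarrow(\mathcal{N}_0,\mathcal{Q}_0)$, we have $R_\xi^{(0)}\Rightarrow\mathcal{R}^*$. Letting $n\to\infty$ and then $k\to\infty$ gives $E[g(R_\xi)]\to E[g(\mathcal{R}^*)]$.
\end{proof}

By the subsequence argument at the start of this section, part (i) is now established for random extended degree sequences as well. We use it in that form below.

\subsection{Proof of Theorem~\ref{T.Main} for the inhomogeneous random digraph}

Let $\tilde{\mathcal{G}}_n$ be the graph whose adjacency matrix $\tilde{\bf A}$ has independent Poisson entries with means $r_{ij}$, the diagonal included. Write $\tilde{\bf D}_i=(\tilde D_i^-,\tilde D_i^+,Q_i,\zeta_i)$ for its extended degrees, $\tilde F_n$ for their empirical distribution, and $\tilde F$ for the law of $(Z^-,Z^+,Q,\zeta)$.

\begin{lemma}\label{L.Poisson}
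Under Assumption~\ref{A.Main}(B), the following hold.
\begin{itemize}
\item[(a)] The IRD can be coupled with $\tilde{\mathcal{G}}_n$ so that the set $S_n$ of indexes of the rows in which their adjacency matrices differ is small.
\item[(b)] Given its degrees, $\tilde{\mathcal{G}}_n$ is a DCM.
\item[(c)] We have $d_1(\tilde F_n,\tilde F)\xrightarrow{P}0$, and $\{\tilde D_\xi^-\}$ is uniformly integrable.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\delta_n=\max_jW_j^-/(\theta n)$. Then $r_{ij}\le\delta_nW_i^+$, and $\delta_n\to0$ by \eqref{eq:Max}.

(a) The total variation distance between the Bernoulli$(p)$ and Poisson$(r)$ laws is at most $|p-(r\wedge1)|+r^2$. This is trivial for $r>1$. For $r\le1$ it holds because the distance between Bernoulli$(r)$ and Poisson$(r)$ is $r(1-e^{-r})\le r^2$. Couple the entries of the two matrices optimally, and independently of one another. The union bound gives
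$$\frac{E[|S_n|]}{n}\le\mathcal{E}_n+E\Big[1\wedge\Big(r_{\xi\xi}+\sum_jr_{\xi j}^2\Big)\Big].$$
The expression in parentheses is at most $\delta_nW_\xi^+\big(1+W_\xi^+\sum_jW_j^-/(\theta n)\big)$, which tends to zero in probability. Hence $E[|S_n|]=o(n)$.

(b) Let $\lambda_n=\sum_{i,j}r_{ij}$, and let ${\bf a}$ be a matrix with entries in $\mathbb{N}$, row sums $d_i^+$ and column sums $d_i^-$. Then
$$P(\tilde{\bf A}={\bf a})=e^{-\lambda_n}\prod_i\Big(\frac{W_i^+}{\theta n}\Big)^{d_i^+}(W_i^-)^{d_i^-}\cdot\prod_{i,j}\frac{1}{a_{ij}!}.$$
In the DCM with these degrees, exactly $\prod_id_i^+!\,d_i^-!\big/\prod_{i,j}a_{ij}!$ bijections produce ${\bf a}$. For fixed degrees, both laws are thus proportional to $1/\prod_{i,j}a_{ij}!$, so they coincide.

(c) Let $\xi'$ be a second uniformly chosen vertex, independent of everything else. With probability tending to one, $\xi\ne\xi'$ and the four entries $\tilde A_{ij}$ with $i,j\in\{\xi,\xi'\}$ vanish, since their means are at most $\delta_n(W_\xi^++W_{\xi'}^+)$. With these entries left out, the four degrees $\tilde D_\xi^\pm$ and $\tilde D_{\xi'}^\pm$ are sums over disjoint sets of entries. Given $(\xi,\xi')$, these sums are independent Poisson variables. Up to errors that vanish in probability, their means are $W_\xi^\pm E[W^\mp]/\theta$ and $W_{\xi'}^\pm E[W^\mp]/\theta$. The Poisson law is continuous in its mean and $({\bf W}_\xi,{\bf W}_{\xi'})\Rightarrow F\otimes F$, so
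$$(\tilde{\bf D}_\xi,\tilde{\bf D}_{\xi'})\Rightarrow\tilde F\otimes\tilde F.$$
It follows that for bounded continuous $g$, the variable $\int g\,d\tilde F_n$ has mean tending to $\int g\,d\tilde F$ and variance tending to zero.

Next, $\sum_i\tilde D_i^-=\sum_i\tilde D_i^+$ is Poisson with mean $\lambda_n$, and $\lambda_n/n\to E[Z^-]=E[Z^+]$. Also $E[|Q_\xi|+|\zeta_\xi|]\to E[|Q|+|\zeta|]$. Hence the first absolute moment of $\tilde F_n$ converges in probability to that of $\tilde F$. Countably many functions $g$ determine weak convergence, so (F1), applied along a.s.~convergent subsequences, gives $d_1(\tilde F_n,\tilde F)\xrightarrow{P}0$. Finally, $\tilde D_\xi^-\Rightarrow Z^-$ and $E[\tilde D_\xi^-]=\lambda_n/n\to E[Z^-]$, so $\{\tilde D_\xi^-\}$ is uniformly integrable by (F1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Main}(ii)]
Let $\tilde{\bf R}$ be the PageRank of $\tilde{\mathcal{G}}_n$. By Lemma~\ref{L.Poisson}(b) and (c), this graph is a DCM whose random extended degree sequence satisfies Assumption~\ref{A.Main}(A) with limit $\tilde F$. By Lemma~\ref{L.Limit} and Remark~\ref{R.Degenerate}, the limit that part (i) assigns to it is the law $H$ specified by \eqref{eq:IRDlaw}. Thus, for $g\in\BL_1$,
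$$E[g(\tilde R_\xi)\,|\,\tilde{\bf D}_1,\dots,\tilde{\bf D}_n]\xrightarrow{P}E[g(\mathcal{R}^*)],$$
and bounded convergence gives $\tilde R_\xi\Rightarrow\mathcal{R}^*$.

By Lemma~\ref{L.Poisson}(c), Lemma~\ref{L.UI} applies to $\tilde{\mathcal{G}}_n$. Its part (a) and (F1) show that the law $\tilde H_n$ of $\tilde R_\xi$ converges to $H$ in $d_1$. Its part (b), with the coupling of Lemma~\ref{L.Poisson}(a), shows that $E[|R_\xi-\tilde R_\xi|]\to0$. We conclude that
\[
d_1(H_n,H)\le E[|R_\xi-\tilde R_\xi|]+d_1(\tilde H_n,H)\longrightarrow0. \qedhere
\]
\end{proof}

\end{document}
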